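\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage{fullpage}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{observation}[definition]{Observation}
\newtheorem{corollary}[definition]{Corollary}

\newcommand{\bigo}{\mathcal{O}}
\newcommand{\load}{\mathcal{L}}
\newcommand{\cload}{\mathcal{C}}
\newcommand{\inedg}{\mathrm{in}}
\newcommand{\outedg}{\mathrm{out}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\etal}{{\it et~al.}}

\title{Patrolling Problem for Parallel Rotor-router Walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the \emph{rotor-router} model, $k$ identical tokens move through a graph with $m$ edges, and every node forwards tokens to its neighbors in round-robin order. The system eventually becomes periodic, and from then on the tokens patrol the graph. A patrol is measured by its \emph{idle time}, the longest wait between two visits to an edge. The optimum is of order $\mu=2m/k$. Chalopin \etal\ (2015) raised the question of how well the rotor-router patrols. Kosowski and Uzna\'nski (2018) proved that it is optimal up to a polylogarithmic factor whenever $\gamma=\gcd(k,2m)$ is polylogarithmic.

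We show that this near-optimality fails in general, and we determine the worst case. For $k\le 2m$, every stable state has idle time $\bigo(\mu^2\log(1+\sqrt k/\mu))$. For all $m$ and $k\le m/192$, some planar graph has a stable state with idle time $\Omega(\mu^2\log(1+\min\{\gamma,\sqrt k\}/\mu))$. These bounds match up to a constant factor when $\gamma\ge\sqrt k$. Together with the earlier bound, they determine the worst case on non-bipartite graphs up to a polylogarithmic factor for every such pair $(m,k)$. The worst competitive ratio of the rotor-router is $\Theta(m^{1/3})$, and the ratio is unbounded even when $k$ and $2m$ are coprime. Finally, for any number of tokens, the load of an arc summed over any interval of even length is within $\bigo(m^{1/3})$ of its mean, and this bound is also tight.
\end{abstract}

\section{Introduction}

Simple local rules can lead a group of agents to a regular global behavior without any coordination. A basic test of such a rule is the \emph{patrolling} problem, in which $k$ agents must keep traversing all edges of a network so that no edge is left unattended for long. A central planner solves it by spacing the agents evenly along an Eulerian circuit of the $2m$ arcs of the graph. Each arc is then visited about every $\mu=2m/k$ steps, which is optimal. Independent random walks need no planner, but they leave large holes: on a ring, an edge can wait $\Omega(\mu^2)$ steps for a visit~\cite{KU}. It is natural to look for a local rule that spaces the agents out by itself.

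The standard candidate is the \emph{rotor-router}. Each node keeps a cyclic order of its outgoing arcs and a pointer into this order. In every synchronous step, the node sends its tokens out one by one, advancing the pointer after each of them. A single token ends up following an Eulerian circuit, and so patrols optimally~\cite{PDDK,YWB}. For many tokens, Chalopin \etal~\cite{CDGKLU} showed that in the limit the arcs split into closed walks, around which the tokens circulate. They concluded by proposing the process for team patrolling, and by asking how far apart consecutive tokens on these walks can be. This distance is exactly the idle time.

In this work we answer their question. The rotor-router can lock into a state whose idle time exceeds the optimum by a polynomial factor. We construct such states, and we prove that no state is worse than the worst of them by more than a constant factor.

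\subsection{Related Work}

\paragraph{Limit behavior.}
The process was introduced by Priezzhev \etal~\cite{PDDK}. Yanovski \etal~\cite{YWB} proposed it for patrolling and proved that one token locks into an Eulerian circuit within $\bigo(mD)$ steps, where $D$ is the diameter. Chalopin \etal~\cite{CDGKLU} proved that any number of tokens stabilize in polynomial time. They also characterized stable states by their \emph{subcycle decompositions}, which are our starting point.

\paragraph{Patrolling.}
The closest work is that of Kosowski and Uzna\'nski~\cite{KU}. Call the idle time divided by $\mu$ the \emph{competitive ratio}, let $\gamma=\gcd(k,2m)$, and let $\widetilde\bigo$ hide factors polylogarithmic in $m$. Using sumset methods, they bounded the ratio by $\widetilde\bigo(\gamma)$ on non-bipartite graphs. They also gave the bounds $\widetilde\bigo(\sqrt k)$, $\bigo(D)$ and $\widetilde\bigo(\sqrt n)$, where $n$ is the number of nodes, and a constant bound for trees and for $k\ge 3m/2$. We know of no earlier superconstant lower bound on the ratio. In particular, these results leave open whether the rotor-router is always within a constant factor of the optimum.

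\paragraph{Load balancing.}
The deviation of the rotor-router from continuous diffusion at a fixed time has been studied on grids~\cite{CS} and on general regular graphs~\cite{RSW,BKKMU}. Kosowski and Uzna\'nski~\cite{KU} considered instead the load of an arc summed over a time interval. Their bound of $\widetilde\bigo(\gamma)$ holds for this quantity too, but $\gamma$ can be as large as $2m$.

\subsection{Our Results}

We start with a negative result. For all $m$ and $k\le m/192$ we construct a planar graph with a stable state of idle time
\[
\Omega\Big(\mu^2\log\big(1+\min\{\gamma,\sqrt k\}/\mu\big)\Big)
\]
(Theorem~\ref{th:lower}). So the dependence on $\gamma$ in~\cite{KU} belongs to the process and is not a weakness of the analysis. The graph is a cylinder carrying concentric closed walks. Their token patterns change gradually from evenly spaced at the center to very uneven on the outside.

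Next, we prove that for $k\le2m$ every stable state of every graph has idle time $\bigo(\mu^2\log(1+\sqrt k/\mu))$ (Theorem~\ref{th:upper}). The two bounds match whenever $\gamma\ge\sqrt k$, for instance when $k$ divides $2m$. The worst-case idle time is then
\[
\Theta\Big(\frac m{\sqrt k}\Big)\quad\text{for }k\le m^{2/3},\qquad\quad
\Theta\Big(\frac{m^2}{k^2}\log\Big(2+\frac{k^3}{m^2}\Big)\Big)\quad\text{for }m^{2/3}\le k\le \frac m{192}.
\]
In the first range, the upper bound removes the logarithmic factors from the bound of~\cite{KU}. In the second, it improves that bound by a factor of about $k^{3/2}/m$. For every pair with $k\le m/192$, the worst competitive ratio on non-bipartite graphs is $\min\{\gamma,\sqrt k,\mu\}$ up to a polylogarithmic factor (Corollary~\ref{cor:all}). Such a factor cannot be avoided: with $\gamma=1$ the ratio can be $\Omega(\log k/\log\log k)$ (Theorem~\ref{th:coprime}).

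Finally, Section~\ref{sec:load} shows that in a stable state with any number of tokens, the load of an arc summed over any interval of even length is within $\bigo(m^{1/3})$ of its mean. This bound is attained, and it also caps the competitive ratio at $\bigo(m^{1/3})$.

The upper bounds combine two arguments. The first shows that \emph{few} arcs can deviate much from the mean load. It uses the forward--backward martingale decomposition of Lyons and Zheng~\cite{LZ}, in the discrete form used by Naor \etal~\cite{NPSS}. The second shows that if one arc deviates, then \emph{many} do. It is based on winding numbers in a phase plane. The idea that the symmetry of the arc set obstructs winding appears in~\cite{KU}, where it is applied to cyclic labelings of the arcs.

\section{Model and Preliminaries}

Let $G$ be a connected simple graph with $m$ edges. Each edge gives two opposite \emph{arcs}, and $\inedg(v)$ and $\outedg(v)$ denote the arcs entering and leaving a node $v$. Each node has a fixed cyclic order of $\outedg(v)$. A \emph{state} specifies, for every node, a number of tokens and a pointer to an outgoing arc. In one step, each node repeatedly sends a token along its pointer and advances the pointer, until it has sent all the tokens it held at the start of the step. The total number of tokens is $k\ge1$, and throughout
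\[
\mu=2m/k,\qquad \gamma=\gcd(k,2m).
\]

A state is \emph{stable} if the system returns to it. Every trajectory reaches a stable state. We consider only stable states, and extend their periodic trajectories to all times $t\in\Z$. Following~\cite{CDGKLU}, the \emph{load} $\load_t(e)$ is the number of tokens sent along arc $e$ in step $t$, and the \emph{cumulative load} is $\cload_s^t(e)=\sum_{s\le\tau<t}\load_\tau(e)$. The round-robin rule gives the following.

\begin{observation}\label{ob:fair}
If $e,f\in\outedg(v)$, then $|\cload_s^t(e)-\cload_s^t(f)|\le1$ for all $s\le t$.
\end{observation}

\begin{theorem}[Subcycle decomposition, Chalopin \etal~\cite{CDGKLU}]\label{th:subcycle}
For every stable state there is a permutation $\varphi$ of the arcs that maps $\inedg(v)$ onto $\outedg(v)$ for each node $v$, and satisfies $\load_{t+1}(\varphi(e))=\load_t(e)$ for all $e$ and $t$.
\end{theorem}

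These two facts show that an arc entering $v$ has the same time-averaged load as every arc leaving $v$. Since $G$ is connected, all arcs have average load $1/\mu$.

\begin{definition}
The \emph{idle time} of an arc is the largest difference between two consecutive steps in which it carries a token. The idle time of a stable state is the maximum over all arcs.
\end{definition}

The idle time is thus at least $\mu$. One may instead count an edge as visited when either of its arcs is used. All our bounds hold for this variant too, because the lower bounds exhibit an edge that is unused in both directions.

\begin{definition}
The \emph{surplus} of an arc $e$ is the periodic function $g_e:\Z\to\R$ with mean zero that satisfies $g_e(t+1)-g_e(t)=\load_t(e)-1/\mu$.
\end{definition}

Thus $g_e(t)-g_e(s)=\cload_s^t(e)-(t-s)/\mu$.

\begin{observation}\label{ob:surplus}
We have $g_{\varphi(e)}(t+1)=g_e(t)$, so $g_e$ has a period of length at most $2m$. If $e,f\in\outedg(v)$, then any two values of $g_e-g_f$ differ by at most $1$. As this function has mean zero, also $|g_e-g_f|\le1$.
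\end{observation}

\section{Idle Time of the Rotor-Router System}\label{sec:idle}

We begin with the lower bound.

\begin{theorem}\label{th:lower}
For all $m$ and $k$ with $k\le m/192$, there is a planar non-bipartite graph with $m$ edges, with cyclic orders at its nodes, that has a stable state with $k$ tokens and idle time
$\Omega\big(\mu^2\log(1+\min\{\gamma,\sqrt k\}/\mu)\big)$.
\end{theorem}

We will prescribe the loads first and deduce the cyclic orders from them.

\begin{definition}
A \emph{track} is a closed walk $(e_0,\dots,e_{\ell-1})$ with $\ell/\mu\in\Z$, together with a \emph{clock}: a nondecreasing function $F:\R\to\R$ with $F(t+\ell)=F(t)+\ell/\mu$. The arc $e_x$ has \emph{position} $x$, and we set $F_{e_x}(t)=F(t-x)$. Two arcs $e,f$, on the same track or on different tracks, are \emph{compatible} if there is an integer $c$ such that $c\le F_e(t)-F_f(t)\le c+1$ for all $t$.
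\end{definition}

Changing a position by $\ell$ changes $F_e$ by an integer, so positions can be read modulo $\ell$. The next lemma is a converse of Theorem~\ref{th:subcycle}. Its proof is in the Appendix.

\begin{lemma}\label{lem:realize}
Suppose that the arcs of $G$ are partitioned into tracks, and that any two arcs leaving the same node are compatible. Then, for suitable cyclic orders, there is a stable state with $k=2m/\mu$ tokens in which $\load_t(e)=\lfloor F_e(t+1)\rfloor-\lfloor F_e(t)\rfloor$.
\end{lemma}

An interval on which a clock is constant gives an interval without tokens. We will pass from a linear clock to a clock with a long constant piece through $h$ levels of concentric tracks. All these tracks advance in the same direction around a cylinder, yet every edge must be used once in each direction. To reconcile this, the tracks make small loops, which use up the backward arcs of the next level.

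\begin{proof}[Proof of Theorem~\ref{th:lower}]
Set
\[
Z=\min\{\gamma,\sqrt k\},\qquad q=2m/\gamma,\qquad B=\lfloor\mu/384\rfloor,\qquad h=\Big\lfloor B\ln\Big(1+\frac Z{16B}\Big)\Big\rfloor-1 .
\]
Since $\mu\ge384$, we have $B\ge1$ and $\mu/768\le B\le\mu/16$. If $h<1$, the claimed bound is $\bigo(\mu)$, and any stable state on any planar non-bipartite graph will do. So let $h\ge1$. Then $h=\Omega(\mu\log(1+Z/\mu))$, and it suffices to obtain idle time $\lfloor h\mu/8\rfloor$.

\emph{Parameters.} Let $w_{h+1}=0$, and for $i=h,h-1,\dots,0$ let
\[
n_i=\max\{1,\lceil w_{i+1}/B\rceil\},\qquad w_i=w_{i+1}+n_i .
\]
Put $W=w_0=\sum_i n_i$. From $w_i+B\le(1+1/B)(w_{i+1}+B)$ we get
\[
h\le W\le B\big(e^{(h+1)/B}-1\big)\le Z/16 .
\]
Let $p=2q\lceil h\mu/q\rceil$. Then $p$ is even, $p/\mu$ is an integer, and $2h\mu\le p\le2h\mu+2q$. Hence
\begin{equation}\label{eq:budget}
Wp\le 2\Big(\frac Z{16}\Big)^2\,\frac{2m}k+2\cdot\frac Z{16}\cdot\frac{2m}\gamma\le\frac m2 .
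\end{equation}
Let $J=\lfloor p/(12B)\rfloor\ge3$, and write $p=\Delta_0+\dots+\Delta_{J-1}$ with even numbers $\Delta_j\in[12B,24B]$.

\emph{The graph and the tracks.} Take nodes $(i,j)$ for $0\le i\le h$ and $j\in\Z_J$. A \emph{link} between two of them is a path of two edges through a new node. Join $(i,j)$ to $(i,j+1)$ by $w_i$ \emph{ring links}. For $i<h$, join $(i,j)$ to $(i+1,j)$ by $w_{i+1}$ \emph{radial links}.

There are $n_i$ tracks of \emph{level} $i$. Each has length $p$ and consists of $J$ \emph{stages}. Stage $j$ leads from $(i,j)$ to $(i,j+1)$ and has exactly $\Delta_j$ arcs. In this stage the track does three things.
\begin{enumerate}
\item It makes at most $B$ \emph{loops} $(i,j)\to(i,j+1)\to(i+1,j+1)\to(i+1,j)\to(i,j)$, each of $8$ arcs. The tracks of level $i$ make $w_{i+1}$ loops in total, which is possible since $w_{i+1}\le Bn_i$.
\item It visits new leaves attached to $(i,j)$, using two arcs per leaf, until it has used $\Delta_j-2$ arcs. As $\Delta_j\ge8B+4$, it visits at least one leaf.
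\item It follows a ring link to $(i,j+1)$.
\end{enumerate}
The ring links from $(i,j)$ to $(i,j+1)$ are needed $w_{i+1}+n_i=w_i$ times in the forward direction, by level $i$. For $i\ge1$ they are needed $w_i$ times in the backward direction, by the loops of level $i-1$. The radial links from $(i,j)$ to $(i+1,j)$ are needed $w_{i+1}$ times outwards in stage $j-1$, and $w_{i+1}$ times inwards in stage $j$. So we can assign links to tracks in such a way that every arc is used exactly once, except for the $2JW$ backward arcs of ring $0$.

So far there are $Wp+2JW\le2Wp\le m$ arcs, by~\eqref{eq:budget}. Attach to $(0,0)$ a triangle, and enough leaves to make the number of edges exactly $m$. The graph is simple, connected and non-bipartite. It is planar, being a cylindrical grid with parallel subdivided edges, pendant edges and a pendant triangle. The unused arcs form a connected digraph with equal in- and out-degrees. An Eulerian circuit of this digraph is our last track, the \emph{core}. Its length $2m-Wp$ is a multiple of $q$, and $q/\mu=k/\gamma$ is an integer.

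\emph{The clocks.} Let $\psi$ be the $p$-periodic function that falls linearly from $1$ to $0$ on $[0,h\mu/8]$ and rises linearly back to $1$ on $[h\mu/8,p]$. Its slopes are at most $8/(h\mu)$ in absolute value. Give the tracks of level $i$ the clock
\[
F_i(t)=\frac t\mu+\frac i4+\frac i8\,\psi(t),
\]
and give the core the clock $F_0(t)=t/\mu$. All slopes of $F_i$ lie in $[0,2/\mu]$, and $\frac14\le F_{i+1}-F_i\le\frac38$.

Consider two arcs leaving the same node. If one of them is on the core, then the other is on the core or on level $0$. Both clocks are then linear, so $F_e-F_f$ is constant and the arcs are compatible. Otherwise the arcs lie on equal or consecutive levels, and in equal or cyclically consecutive stages. Their positions $x,x'$ can then be chosen with $|x-x'|\le48B\le\mu/8$, and a shift by this amount changes a clock by at most $\frac14$. Therefore
\[
F_i(t-x)-F_i(t-x')\in[0,\tfrac14]\quad\text{if }x\le x',\qquad\text{and}\qquad F_{i+1}(t-x)-F_i(t-x')\in[0,\tfrac58].
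\]
In both cases the arcs are compatible, so Lemma~\ref{lem:realize} gives a stable state with $k$ tokens.

The clock $F_h$ is constant on $[0,h\mu/8]$. So every arc of level $h$ carries no token for $\lfloor h\mu/8\rfloor$ consecutive steps. The two arcs of a leaf edge of level $h$ are consecutive on their track, so this edge is unused in both directions for $\lfloor h\mu/8\rfloor-1$ consecutive steps.
\end{proof}

\subsection{Upper bound}

We now fix an arbitrary stable state on an arbitrary graph. We measure time in double steps, which lets us treat bipartite and non-bipartite graphs together. For an integer $T\ge1$ and a function $f$ on $\Z$, define
\[
\nabla_Tf(t)=f(t+2T)-f(t),\qquad A_Tf(t)=\frac1T\sum_{j=0}^{T-1}f(t+2j).
\]
These operators commute, and $\nabla_1A_T=\nabla_T/T$. The number $\nabla_Tg_e(t)$ is the deviation of $\cload_t^{t+2T}(e)$ from its mean $2T/\mu$. Our first lemma says that, over the choice of the arc, this deviation is as concentrated as a sum of $\bigo(T)$ independent bounded terms.

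\begin{lemma}\label{lem:gauss}
For all $e$, $t$ and $T$ we have $|\nabla_Tg_e(t)|\le3T$. If $e$ is a uniformly random arc, then
$\E\exp(\lambda\nabla_Tg_e(t))\le\exp(3T\lambda^2)$ for all real $\lambda$.
\end{lemma}

\begin{proof}
Let $\bar g_v(t)$ be the average of $g_f(t)$ over $f\in\outedg(v)$. For an arc $uv$ put
\[
\xi_t(uv)=g_{uv}(t)-\bar g_u(t),\qquad \eta_t(uv)=\bar g_v(t+1)-g_{uv}(t).
\]
Recall that $g_{uv}(t)=g_{\varphi(uv)}(t+1)$ and that $\varphi$ maps $\inedg(v)$ onto $\outedg(v)$. By Observation~\ref{ob:surplus}, $|\xi_t|\le1$ and $|\eta_t|\le1$. Moreover, $\xi_t$ sums to zero over the arcs leaving any node, and $\eta_t$ sums to zero over the arcs entering any node.

Let $v_0,\dots,v_T$ be a stationary simple random walk on $G$. Follow it forwards from time $t$, and then backwards to $v_0$. The arc $v_iv_{i+1}$ is used at time $t+i$, and its reverse at time $t_i=t+2T-1-i$. Summing the identity $\bar g_v(s+1)-\bar g_u(s)=\xi_s(uv)+\eta_s(uv)$ along this closed walk gives $\nabla_T\bar g_{v_0}(t)=M+M'$, where
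\[
M=\sum_{i=0}^{T-1}\big(\xi_{t+i}(v_iv_{i+1})+\eta_{t_i}(v_{i+1}v_i)\big),\qquad
M'=\sum_{i=0}^{T-1}\big(\eta_{t+i}(v_iv_{i+1})+\xi_{t_i}(v_{i+1}v_i)\big).
\]
Given $v_0,\dots,v_i$, the node $v_{i+1}$ is a uniform neighbor of $v_i$, so the $i$-th term of $M$ has conditional mean zero. Hence $\nabla_T\bar g_{v_0}(t)=\E[M'\mid v_0]$, which is at most $2T$ in absolute value. By reversibility, the $i$-th term of $M'$ has mean zero given $v_{i+1},\dots,v_T$. These terms are bounded by $2$, so the inequalities of Jensen and Azuma--Hoeffding give
\[
\E\exp\big(\lambda\nabla_T\bar g_{v_0}(t)\big)\le\E\exp(\lambda M')\le\exp(2T\lambda^2).
\]
A uniform arc $e$ can be drawn as a uniform element of $\outedg(v_0)$. Given $v_0$, the difference $\nabla_Tg_e(t)-\nabla_T\bar g_{v_0}(t)$ has mean zero, and it is bounded by $1$ by Observation~\ref{ob:fair}. This adds at most $1$ to the first bound and a factor $\exp(\lambda^2/2)$ to the second.
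\end{proof}

Lemma~\ref{lem:gauss} with a union bound already gives idle time $\bigo(\mu^2\log m)$. For the exact order we must show that a large deviation is never confined to a few arcs.

\paragraph{Phase portraits.} Fix $T$. We draw each arc as a moving point $P_e(t)=(X_e(t),Y_e(t))$ in the plane, where
\[
X_e=A_T^2\,g_e,\qquad Y_e=\nabla_TA_T\,g_e .
\]
All distances and lengths in the plane are taken in the maximum norm. The second coordinate is proportional to the velocity of the first:
\begin{equation}\label{eq:motion}
X_e(t+2)-X_e(t)=\frac{Y_e(t)}T,\qquad Y_e(t+2)-Y_e(t)=\frac{\nabla_T^2\,g_e(t)}T\in[-6,6],
\end{equation}
where the last bound comes from Lemma~\ref{lem:gauss}. By Observation~\ref{ob:surplus},
\begin{equation}\label{eq:close}
P_{\varphi(e)}(t+1)=P_e(t),\qquad\text{and}\qquad \|P_e(t)-P_f(t)\|\le1\ \text{ for } e,f\in\outedg(v).
\end{equation}

Fix a time $t_0$, and let $\sigma_e$ be the oriented segment from $P_e(t_0)$ to $P_e(t_0+2)$. It ends where $\sigma_{\varphi^{-2}(e)}$ begins. So the $2m$ segments form a family $\Gamma$ of closed polygons, which we call the \emph{portrait} at time $t_0$. The polygon containing $\sigma_e$ passes through $P_e(t_0),P_e(t_0+2),P_e(t_0+4),\dots$ in this order.

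\begin{lemma}\label{lem:winding}
If a point $z$ is at distance greater than $1$ from $\Gamma$, then the winding numbers of the polygons of $\Gamma$ around $z$ sum to zero.
\end{lemma}

\begin{proof}
Let $R_v(t)$ be the average of $P_f(t)$ over $f\in\outedg(v)$. For an arc $e$ leaving $u$, write $e'=\varphi^{-1}(e)=vu$ and $e''=\varphi^{-2}(e)=wv$. By~\eqref{eq:close}, the segment $\sigma_e$ starts within distance $1$ of $R_u(t_0)$. Its endpoint equals both $P_{e'}(t_0+1)$ and $P_{e''}(t_0)$, so it is within distance $1$ of both $R_v(t_0+1)$ and $R_w(t_0)$.

Replace $\sigma_e$ by the path $R_u(t_0)\to R_v(t_0+1)\to R_w(t_0)$. This path ends where the replacement of $\sigma_{e''}$ begins. Parametrize $\sigma_e$ so that it reaches its endpoint at half time and then stays there. The two paths are then within distance $1$ of each other at all times. Linear interpolation deforms the old closed polygons into the new ones without meeting $z$, so the winding numbers are unchanged.

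As $e$ ranges over all arcs, so do $e'$ and $e''$. For every ordered pair $(a,b)$ of neighbors, the new polygons therefore contain the segment $R_a(t_0)\to R_b(t_0+1)$ once, coming from $e'=ba$. They contain its reverse once, coming from $e''=ab$. All segments cancel in pairs.
\end{proof}

We measure the deviation at time scale $T$ by
\[
\alpha_T=\max_{e,t}|\nabla_TX_e(t)|=\max_{e,t}|\nabla_TA_T^2\,g_e(t)| .
\]
By~\eqref{eq:motion}, everything in the upper half-plane moves to the right. A single high arc of the portrait therefore winds around all the points below it, and Lemma~\ref{lem:winding} forces the portrait to fill that whole region.

\begin{lemma}\label{lem:length}
If $\alpha=\alpha_T\ge64$, then the portrait at some time $t_0$ satisfies
\[
\sum_{e\,:\,|Y_e(t_0)|\ge\alpha/8}\mathrm{length}(\sigma_e)\ \ge\ \frac{\alpha^2}{256}.
\]
\end{lemma}

\begin{proof}
Choose $e_0$ and $t_0$ with $|\nabla_TX_{e_0}(t_0)|=\alpha$. Negating both coordinates preserves~\eqref{eq:motion} and Lemma~\ref{lem:winding}, so we may assume that the value is positive. Then $T$ consecutive segments of one polygon advance by $\alpha$ to the right. By~\eqref{eq:motion}, those that start at height at most $\alpha/2$ cover a set of abscissae of measure at most $\alpha/2$. So the remaining ones cover a set $I$ of measure at least $\alpha/2$, and they stay above height $\alpha/2-6$. Remove from $I$ the finitely many abscissae of corners of $\Gamma$, and let
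\[
U=I\times[\alpha/4,\ \alpha/2-6).
\]
The area of $U$ is at least $\alpha^2/16$.

We claim that every $z\in U$ is within distance $1$ of $\Gamma$. We may assume $z\notin\Gamma$. The vertical ray going up from $z$ is crossed by at least one segment. Every segment that crosses it starts at height at least $\alpha/4-6>0$, and so crosses from left to right. The total winding number around $z$ is thus nonzero, and Lemma~\ref{lem:winding} proves the claim.

Let $Q_z$ be the ball of radius $2$ around $z$, a square of area $16$. The horizontal displacements along a closed polygon sum to zero, so by~\eqref{eq:motion} every polygon has a corner at height at most $0$. This corner is outside $Q_z$. A polygon that comes within distance $1$ of $z$ must therefore have length at least $1$ inside $Q_z$.

Now integrate over $z\in U$. A given point of $\Gamma$ lies in $Q_z$ for a set of $z$ of area at most $16$, and only if its height is at least $\alpha/4-2$. So the part of $\Gamma$ at such heights has length at least $\alpha^2/256$. Every segment meeting this part starts at height at least $\alpha/4-8\ge\alpha/8$.
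\end{proof}

Comparing the two estimates gives the bound from which all our positive results follow.

\begin{proposition}\label{prop:scale}
For every $T\ge1$,
\[
\alpha_T\le80\max\Big\{1,\ \min\Big\{\sqrt k,\ \sqrt{T\ln(1+m/T^{3/2})}\Big\}\Big\}.
\]
\end{proposition}

\begin{proof}
Assume that $\alpha=\alpha_T\ge64$, and take $t_0$ from Lemma~\ref{lem:length}. By~\eqref{eq:motion},
\[
T\cdot\mathrm{length}(\sigma_e)\ \le\ \ell_e:=|Y_e(t_0)|+|\nabla_Tg_e(t_0)|+|\nabla_Tg_e(t_0+2T)| .
\]
Note that $Y_e(t_0)$ is an average of values $\nabla_Tg_e(t)$. For every $t$,
\[
\sum_e|\nabla_Tg_e(t)|\le\sum_e\Big(\cload_t^{t+2T}(e)+\frac{2T}\mu\Big)=4Tk .
\]
So $\sum_e\ell_e\le12Tk$, and Lemma~\ref{lem:length} gives $\alpha^2\le3072\,k$.

For the second bound, let $e$ be uniformly random. By convexity, $Y_e(t_0)$ obeys the exponential moment bound of Lemma~\ref{lem:gauss}. That bound implies a second moment of at most $6T$ and Gaussian tails. Hence
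\[
(\E\,\ell_e^2)^{1/2}\le3\sqrt{6T},\qquad \Pr\big[\,|Y_e(t_0)|\ge\alpha/8\,\big]\le2\exp(-2y),\quad\text{where } y=\frac{\alpha^2}{1536\,T}.
\]
Lemma~\ref{lem:length} and the Cauchy--Schwarz inequality yield
\[
6T^2y=\frac{T\alpha^2}{256}\le2m\cdot3\sqrt{6T}\cdot\sqrt2\,\exp(-y).
\]
Thus $\exp(y)-1\le y\exp(y)\le4m/T^{3/2}$, and $y\le4\ln(1+m/T^{3/2})$. This gives $\alpha^2\le6144\,T\ln(1+m/T^{3/2})$.
\end{proof}

\begin{theorem}\label{th:upper}
For $k\le2m$, every stable state on every connected graph has idle time $\bigo\big(\mu^2\log(1+\sqrt k/\mu)\big)$.
\end{theorem}

\begin{proof}
Suppose that an arc $e$ carries no token in the $6T$ steps starting at $t$. Then $g_e$ is linear with slope $-1/\mu$ on $[t,t+6T]$. So $\nabla_TA_T^2g_e(t)=-2T/\mu$, and $\alpha_T\ge2T/\mu$. We bound $T$ using Proposition~\ref{prop:scale}.

If $\sqrt k\le\mu$, we get $T\le40\mu\sqrt k\le40\mu^2\log_2(1+\sqrt k/\mu)$.

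If $\sqrt k>\mu$, then $\log_2(1+\sqrt k/\mu)\ge1$, so we may assume that $T>40\mu^2$. As $\mu\ge1$, the proposition gives $T\le1600\mu^2\ln(1+m/T^{3/2})$. Finally, $m/T^{3/2}\le m/\mu^3\le(\sqrt k/\mu)^2$, so $T\le3200\mu^2\ln(1+\sqrt k/\mu)$.
\end{proof}

Kosowski and Uzna\'nski~\cite{KU} proved that in a stable state on a non-bipartite graph, $|\cload_s^t(e)-(t-s)/\mu|=\widetilde\bigo(\gamma)$ for every arc and every interval. In particular, the idle time is $\widetilde\bigo(\gamma\mu)$. We use their result only in the second part of the following corollary of Theorems~\ref{th:lower} and~\ref{th:upper}.

\begin{corollary}\label{cor:all}
Let $k\le m/192$, and let $I(m,k)$ be the largest idle time of a stable state with $k$ tokens on a non-bipartite graph with $m$ edges. If $\gamma\ge\sqrt k$, then $I(m,k)=\Theta\big(\mu^2\log(1+\sqrt k/\mu)\big)$. For every $\gamma$,
\[
\Omega\big(\mu\min\{\gamma,\sqrt k,\mu\}\big)\ \le\ I(m,k)\ \le\ \widetilde\bigo\big(\mu\min\{\gamma,\sqrt k,\mu\}\big).
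\]
\end{corollary}

\subsection{The coprime case}

When $\gamma=1$, the subcycle decomposition consists of a single Eulerian circuit, and Theorem~\ref{th:lower} gives only the trivial bound. Even then the rotor-router does not have a constant competitive ratio.

\begin{theorem}\label{th:coprime}
There are a constant $C$ and infinitely many odd $k$ with the following property. For every $m\ge Ck\log_2^3k$, some non-bipartite graph with $m$ edges has a stable state with $k$ tokens and idle time $\Omega(\mu\log k/\log\log k)$.
\end{theorem}

Taking $m$ to be a power of two gives $\gamma=1$. The construction uses one track, whose clock is perturbed by many small waves with coprime periods. The waves add up in one place, while the graph lets the track meet itself only at positions where all but one of the waves are nearly in phase. The proof is in the Appendix.

\section{Cumulative Load of the Rotor-Router System}\label{sec:load}

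Proposition~\ref{prop:scale} holds for every $k$, and its second bound peaks at the time scale $T\approx m^{2/3}$. Summing over scales gives a bound that depends on neither $k$ nor the length of the interval.

\begin{theorem}\label{th:load}
In every stable state, for every arc $e$ and all $s\le t$ with $t-s$ even,
\[
\Big|\cload_s^t(e)-\frac{k\,(t-s)}{2m}\Big|=\bigo(m^{1/3}).
\]
For infinitely many $m$, a deviation of $\Omega(m^{1/3})$ occurs on a planar graph.
\end{theorem}

\begin{proof}
We have $A_{2T}=(1+\frac12\nabla_T)A_T$. Therefore
\[
(A_{2T}^2-A_T^2)\,g_e(\tau)=\tfrac34\nabla_TA_T^2\,g_e(\tau)+\tfrac14\nabla_TA_T^2\,g_e(\tau+2T),
\]
which is at most $\alpha_T$ in absolute value.

The sequence $j\mapsto g_e(s+2j)$ has a period of length at most $2m$. Let $a$ be its mean, and let $K$ be its largest distance from $a$. Let $T^*$ be the power of two in $[4m,8m)$. Any average of $T^*$ consecutive terms is within $2mK/T^*\le K/2$ of $a$, and hence so is $A_{T^*}^2g_e(s+2j)$. Since $A_1$ is the identity, telescoping gives
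\[
K\le K/2+\sum_{T=1,2,4,\dots,T^*/2}\alpha_T .
\]
Write $T=\theta m^{2/3}$. By Proposition~\ref{prop:scale},
\[
\alpha_T\le80+80\,m^{1/3}\sqrt{\theta\ln(1+\theta^{-3/2})}=\bigo\big(1+m^{1/3}\min\{\theta^{1/4},\theta^{-1/4}\}\big).
\]
The sum over powers of two is $\bigo(\log m+m^{1/3})$. So $|g_e(t)-g_e(s)|\le2K=\bigo(m^{1/3})$.

For the lower bound, apply Theorem~\ref{th:lower} with $k=r^2$ and $m=192r^3$. Here $\mu=384r$ and $\gamma=r^2$, so some arc carries no token for $\Omega(r^2)$ steps. Its cumulative load over this interval is $\Omega(r)=\Omega(m^{1/3})$ below the mean.
\end{proof}

In particular, for $k\le2m$ the competitive ratio is always $\bigo(m^{1/3})$, and the example above attains this order. The lower bound of Theorem~\ref{th:load} also holds with arbitrarily many tokens: adding $\deg(v)$ tokens at every node $v$ raises each load by one and leaves the surpluses unchanged. The restriction to even lengths is necessary. On a bipartite graph with all tokens on one side, every arc is empty in every second step, however large $k$ is.

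\section{Conclusion}

The rotor-router does not always spread its tokens evenly. Its worst-case competitive ratio for patrolling is governed by the smallest of $\gcd(k,2m)$, $\sqrt k$ and $m/k$, and reaches $\Theta(m^{1/3})$ at $k\approx m^{2/3}$. Choosing $k$ coprime to $2m$ reduces the ratio to a polylogarithm, but not to a constant.

Our bounds leave a polylogarithmic gap when $\gamma<\sqrt k$. For $m/192<k<3m/2$ we know only that the worst-case idle time is $\bigo(\log m)$. The lower bounds also choose the cyclic orders and the initial state adversarially. It would be interesting to know whether long idle times persist when the cyclic orders are random, or when all tokens start from one node.

\appendix
\begin{center}\large\textbf{APPENDIX}\end{center}

\section{Proofs of Lemmas and Theorems from Section~\ref{sec:idle}}

\begin{proof}[Proof of Lemma~\ref{lem:realize}]
We order the arcs at a node by their counting functions, as in the proof of the subcycle decomposition in~\cite{CDGKLU}.

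For $t\in\Z$ let $H_e(t)=\lfloor F_e(t)\rfloor+c_e$. Here the integer $c_e$ is chosen so that the periodic function $H_e(t)-t/\mu$ has its mean in $[0,1)$. At a node $v$ of degree $d$, list the outgoing arcs $f_1,\dots,f_d$ in nonincreasing order of these means, and use this list as the cyclic order.

For $i<j$, compatibility implies that $H_{f_i}-H_{f_j}$ takes values in a set of two consecutive integers. Its mean lies in $[0,1)$, so its values lie in $\{0,1\}$. Hence $H_{f_1}\ge\dots\ge H_{f_d}\ge H_{f_1}-1$ at all times. With $N_v=\sum_jH_{f_j}$, this means that
\[
H_{f_j}(t)=\big\lceil(N_v(t)-j+1)/d\big\rceil .
\]
Define the state at time $t$ by placing $N_v(t+1)-N_v(t)$ tokens at $v$, with the pointer at $f_{1+(N_v(t)\bmod d)}$. By the displayed formula, the round-robin rule sends exactly $H_f(t+1)-H_f(t)$ tokens along each arc $f$. It also leaves the pointer in the position prescribed for time $t+1$.

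If $f$ follows $e$ on a track, then the prescribed load of $f$ in step $t+1$ equals that of $e$ in step $t$. So each node receives the number of tokens prescribed for time $t+1$, and these states form a trajectory.

Over a common multiple of the track lengths, all the functions $H_e$ grow by the same integer. Both the token counts and the pointers therefore repeat, and the states are stable. Each arc has average load $1/\mu$, so there are $2m/\mu$ tokens.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:coprime}]
For large $r$, choose distinct primes $p_1,\dots,p_r$ in $[2r,r^2]$, and let $k=p_1\cdots p_r$. Then $r\le\log_2k$ and $r=\Omega(\log k/\log\log k)$. Put
\[
J=48k,\qquad \Delta=2m/J=\mu/48\ge Cr^3/24 .
\]
We build a single track of length $2m$. Its positions are divided into $J$ \emph{blocks}, indexed by $\Z_J$. Block $j$ starts at position $2\lfloor j\Delta/2\rfloor$, so each block has even length at least $\Delta-2$.

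\emph{The clock.} Let $\psi_i$ be the $p_i$-periodic function that falls linearly from $1$ to $0$ on $[0,r]$ and rises linearly back to $1$ on $[r,p_i]$. Its slopes are at most $1/r$ in absolute value. Set
\[
F(t)=\frac1{48}\Big(\frac t\Delta+\sum_{i=1}^r\psi_i\Big(\frac t\Delta\Big)\Big).
\]
Then $F(t+2m)=F(t)+k$, the slopes of $F$ lie in $[0,1/(24\Delta)]$, and $F$ is constant on $[0,r\Delta]$. If we realize this clock, the idle time is at least $\lfloor r\mu/48\rfloor$, as required.

Call $v\in\Z_J$ \emph{good} if $v\bmod48\in[6,42]$, and $v\equiv0$ or $\pm1\pmod{p_i}$ for all $i$ with at most one exception. Call two blocks \emph{adjacent} if their difference is good or equal to $\pm1$.

We claim that arcs in equal or adjacent blocks are compatible. Positions $x,x'$ in blocks $j$ and $j+v$ can be chosen so that $x'-x=(v+\varepsilon)\Delta$ with $|\varepsilon|\le2$. If $v\in\{0,\pm1\}$, then $F(t-x)-F(t-x')$ has a fixed sign and absolute value at most $1/8$. If $v$ is good, then with $s=(t-x')/\Delta$ we have
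\[
48\big(F(t-x)-F(t-x')\big)=v+\varepsilon+\sum_i\big(\psi_i(s+v+\varepsilon)-\psi_i(s)\big).
\]
One term of the sum is at most $1$ in absolute value, and each of the others is at most $3/r$. So the right side lies in $[v-6,v+6]$, which is contained in an interval between consecutive multiples of $48$. This proves the claim.

\emph{Filling the track with triangles.} We use formal sums of oriented pairs of adjacent blocks, with $[a,b]=-[b,a]$. A \emph{triangle} $(a,b,c)$ consists of three pairwise adjacent blocks, and its boundary is $[a,b]+[b,c]+[c,a]$. Reversing a triangle negates its boundary. Write $\langle v\rangle=\sum_{j\in\Z_J}[j,j+v]$. We show that $\langle1\rangle$ is the total boundary of a list of triangles, with repetitions allowed, in which each block occurs at most $\Lambda=\bigo(r^3)$ times.

Suppose that each of $v$, $v'$ and $v+v'$ is good or equal to $\pm1$. Then the triangles $(j,j+v,j+v+v')$, for $j\in\Z_J$, have total boundary $\langle v\rangle+\langle v'\rangle-\langle v+v'\rangle$, and they use each block three times.

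For $0\le i\le r$, let $a_i\in\Z_J$ be congruent to $1$ modulo $p_1,\dots,p_i$ and to $0$ modulo the other primes. Modulo $48$, let it be $8$ for even $i$ and $16$ for odd $i$. All of $a_i$, $a_i-a_{i-1}$ and $a_r-1$ are good. So $r+1$ families of the above kind reduce $\langle1\rangle$ to
\[
\langle a_0\rangle+\sum_{i=1}^r\langle a_i-a_{i-1}\rangle-\langle a_r-1\rangle .
\]
Each of these $r+2$ terms is $\pm\langle v\rangle$, where $v$ lies in one of the subgroups $\Z_{48}\times\Z_{p_i}$ of $\Z_J$. On each coset of this subgroup, $\langle v\rangle$ is a sum of closed walks of total length $48p_i$.

Two blocks of a coset are adjacent whenever their difference modulo $48$ is in $[6,42]$. One block rules out only $11$ residues, so any four blocks of the coset have a common neighbor $z$ in it. Three triangles with apex $z$ replace a subwalk $a,b,c,d$ by the shorter subwalk $a,z,d$. A closed walk of length at most $4$ is the boundary of at most four triangles with a common apex. So a closed walk of length $\ell$ is the boundary of at most $3\ell$ triangles within the coset. Each of the $r+2$ terms thus uses each block at most $144r^2$ times, and $\Lambda=\bigo(r^3)$.

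\emph{The graph.} Take a node for each triangle of the list, a node $\{a,b\}$ for each pair that is a side of a listed triangle, and a \emph{hub} for each block. Join each triangle to its three sides. Join each side $\{a,b\}$ to the hubs of $a$ and $b$.

We distribute the arcs among the blocks. Both arcs of an edge at a hub go to the block of that hub. For a triangle $\tau=(a,b,c)$, block $b$ gets the arcs $\{a,b\}\to\tau\to\{b,c\}$, and likewise for the two cyclic shifts of $\tau$. Every arc goes to exactly one block.

The arcs of block $b$ form a digraph that is connected through its hub, and is balanced at the hub and at the triangle nodes. At the node $\{a,b\}$, its out-degree minus its in-degree is the coefficient of $[a,b]$ in $\langle1\rangle$. This is $1$ for $a=b-1$, it is $-1$ for $a=b+1$, and it is $0$ otherwise. So the arcs of block $b$ form an Eulerian trail from $\{b-1,b\}$ to $\{b,b+1\}$. Their number is even and at most $6\Lambda$.

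Attach a cycle of length three to one hub, and give its six arcs to that block. Then attach leaves to the hubs until every block has its prescribed length. For large enough $C$ we have $\Delta\ge6\Lambda+10$, so this is possible and every hub gets a leaf.

The result is a simple connected non-bipartite graph with $m$ edges. The trails of the blocks concatenate into one track, to which we give the clock $F$. The arcs leaving any node belong to equal or adjacent blocks, so they are compatible, and Lemma~\ref{lem:realize} gives the required stable state. As before, a leaf edge is unused in both directions for $\lfloor r\mu/48\rfloor-1$ consecutive steps.
\end{proof}

\end{document}
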